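# Short proofs of two theorems on freely braided elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green and Losonczy proved that an element of a simply laced Coxeter group attains their upper bound on the number of commutation classes only if it is freely braided. They also proved that such a group has finitely many freely braided elements exactly when it has finitely many fully commutative elements. We give short proofs of both theorems, using only Tits' solution of the word problem and the standard description of inversion sets.

*Mathematics Subject Classification:* 20F55.

*Keywords:* Coxeter group, commutation class, freely braided element, fully commutative element.

## Introduction

Freely braided elements were introduced by Green and Losonczy [6] as an enlargement of Stembridge's class of fully commutative elements [9]. In a simply laced Coxeter group, each letter of a reduced expression for $w$ carries a positive root, and a long braid move reverses three consecutive roots $\alpha,\alpha+\beta,\beta$. The triples that arise in this way are called contractible, and $w$ is freely braided when no two of them meet.

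If $w$ has $N(w)$ contractible triples, then it has at most $2^{N(w)}$ commutation classes, and freely braided elements attain this bound [6]. The first main result of [7] is that no other elements do (Theorem 2.2.1 below). The proof there takes a root of maximal height and treats three cases, with subcases. Denoncourt [2, Chapter 5] extended the result to all Coxeter groups, by a shorter argument that finds three roots and splits into two cases. We use his three roots, and observe that the cases can be merged.

The second main result of [7], which takes up the larger part of that paper, is that finiteness of the set of fully commutative elements is equivalent to finiteness of the set of freely braided elements (Theorem 3.2.2 below). The idea in [7] is to shorten each braid $iji$ of a suitable reduced expression to $ij$ and to show that the outcome is fully commutative. This is done one braid at a time, by a nested induction that relies on the first theorem and on the behaviour of $N(w)$ in the weak order. Green [5] later gave a simpler proof, which also covers the wider class of maximally clustered elements. It too shortens one piece at a time and checks for forbidden subwords, and it depends on the classification of the groups with finitely many fully commutative elements.

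Our main contribution is a direct proof of this second theorem. We keep the shortening construction of [7], but shorten all the braids at once. The point is that $ij$ can be restored to a braid in two ways, as $iji$ or as $jij$. Any obstruction to full commutativity in the shortened word survives a suitable choice of restorations, and this is quickly seen to be impossible. The argument needs no induction and no classification, and it is independent of the first theorem. No result of [2], [5], [6] or [7] is assumed.

## 1. Preliminaries

### 1.1 Words and roots

Throughout, $W$ is a Coxeter group with generators $s_i$ $(i\in I)$ and Coxeter matrix $(m_{ij})$, where $m_{ij}\in\{2,3\}$ for $i\ne j$. Expressions are written as words in the alphabet $I$, and a *subword* always consists of consecutive letters. Letters $i$ and $j$ are *neighbours* if $m_{ij}=3$.

A *short braid move* replaces a subword $ij$ by $ji$, where $m_{ij}=2$. A *braid* is a subword $iji$ with $m_{ij}=3$, and a *long braid move* replaces it by $jij$. Words related by a sequence of short moves are *commutation equivalent*. The resulting classes of reduced expressions for $w$ are the *commutation classes* of $w$. If there is only one, then $w$ is *fully commutative*.

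We use the following theorem of Tits (see [1, Theorem 3.3.1]).

**Word property.** *Any two reduced expressions for the same element are related by a sequence of braid moves. Any word that is not reduced can be transformed by braid moves into a word with a subword $ii$.*

Let $W$ act on the real vector space with basis $\{\alpha_i\}$ by $s_i\lambda=\lambda-2B(\lambda,\alpha_i)\alpha_i$, where $B$ is the $W$-invariant symmetric form with $B(\alpha_i,\alpha_j)=-\cos(\pi/m_{ij})$. The *roots* are the vectors $w\alpha_i$, and each root $\alpha$ has $B(\alpha,\alpha)=1$. Write $\Phi(w)$ for the set of positive roots that $w$ makes negative.

In a reduced expression $\mathbf x=i_1\cdots i_n$ for $w$, we say that the $l$-th letter *carries* the root
$$s_{i_n}\cdots s_{i_{l+1}}\alpha_{i_l}.$$
These $n$ roots are distinct and make up $\Phi(w)$ [8, §5.6]. Thus $\mathbf x$ puts the elements of $\Phi(w)$ in order, from left to right. This ordering determines $\mathbf x$, since the letters can be recovered successively from the right. (Read backwards, it is the *root sequence* of [6, 7].)

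An *inversion triple* of $w$ is a subset $\{\alpha,\beta,\alpha+\beta\}$ of $\Phi(w)$. It is *contractible* if it is carried by three consecutive letters of some reduced expression for $w$. We write $N(w)$ for the number of contractible triples, and call $w$ *freely braided* if they are pairwise disjoint.

### 1.2 The effect of braid moves

The two elementary lemmas below are known (compare [6, §3.1]), and we include their proofs.

**Lemma 1.2.1.** *In a reduced expression:*

(a) *two consecutive letters carry orthogonal roots if and only if a short move applies to them, and the move interchanges the two roots;*

(b) *three consecutive letters carry an inversion triple if and only if they form a braid, and the long move reverses the three roots.*

*In both cases all other roots stay in place.*

*Proof.* A braid move does not change the element represented by the subword it acts on, which gives the last assertion. Let $v$ be the element represented by the letters to the right of the subword in question.

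A subword $ij$ carries $v^{-1}s_j\alpha_i,\ v^{-1}\alpha_j$. The form $B$ takes the value $-B(\alpha_i,\alpha_j)$ on this pair. This vanishes exactly when $m_{ij}=2$, and then the roots are $v^{-1}\alpha_i,\ v^{-1}\alpha_j$. This proves (a).

A braid $iji$ carries $v^{-1}\alpha_j,\ v^{-1}(\alpha_i+\alpha_j),\ v^{-1}\alpha_i$, and exchanging $i$ with $j$ reverses this list. Any other reduced subword $ijk$ has three distinct letters. It carries $v^{-1}s_ks_j\alpha_i,\ v^{-1}s_k\alpha_j,\ v^{-1}\alpha_k$, which are linearly independent. This proves (b). ∎

**Lemma 1.2.2.** *Any two roots of an inversion triple are nonorthogonal, and no other inversion triple contains both.*

*Proof.* If $\alpha$, $\beta$ and $\alpha+\beta$ are roots, then expanding $B(\alpha+\beta,\alpha+\beta)=1$ gives $B(\alpha,\beta)=-\frac12$. Hence $B(\alpha,\alpha+\beta)=B(\beta,\alpha+\beta)=\frac12$. So two members $\gamma,\delta$ of a triple determine the third: it is $\gamma+\delta$ if $B(\gamma,\delta)<0$, and it is the positive one of $\pm(\gamma-\delta)$ if $B(\gamma,\delta)>0$. ∎

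## 2. Commutation classes and free braidedness

### 2.1 The sets $R(\mathbf y)$

Fix a reduced expression $\mathbf x$ for $w$. For each reduced expression $\mathbf y$ for $w$, choose a sequence of braid moves from $\mathbf x$ to $\mathbf y$. Let $R(\mathbf y)$ be the set of contractible triples that are reversed an odd number of times along the way. This is a version of the map $F_w$ of [6, §4.1].

**Lemma 2.1.1.** *Let $\mathbf y$ and $\mathbf z$ be reduced expressions for $w$.*

(a) *Two nonorthogonal roots occur in opposite orders in $\mathbf x$ and $\mathbf y$ if and only if some member of $R(\mathbf y)$ contains both.*

(b) *The words $\mathbf y$ and $\mathbf z$ are commutation equivalent if and only if every two nonorthogonal roots occur in the same order in both.*

*Proof.* By Lemma 1.2.1, two nonorthogonal roots change order precisely at the long moves whose triple contains both. By Lemma 1.2.2 there is at most one such triple. This gives (a) and the "only if" part of (b).

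For the "if" part, suppose that $\mathbf y\ne\mathbf z$. Then some two consecutive roots of $\mathbf y$ occur in the opposite order in $\mathbf z$. They must be orthogonal, so a short move interchanges them. This lowers the number of pairs on which the two orderings disagree, and repeating the step leads to $\mathbf z$. ∎

### 2.2 The first theorem

**Theorem 2.2.1** ([7, Theorem 2.2.1]). *An element $w\in W$ with $2^{N(w)}$ commutation classes is freely braided.*

*Proof.* By Lemma 2.1.1, the set $R(\mathbf y)$ determines the commutation class of $\mathbf y$. So there are at most $2^{N(w)}$ classes, and under our hypothesis every set of contractible triples occurs as some $R(\mathbf y)$.

Suppose that distinct contractible triples $T$ and $T'$ share a root $\delta$. By Lemma 1.2.2 they share no other. Choose $\gamma\in T'\setminus\{\delta\}$. We have $B(\gamma,\delta)\neq0$, and $\delta$ is a linear combination of the other two roots of $T$. So one of those two, say $\alpha$, has $B(\alpha,\gamma)\ne0$. Exchanging $(T,\alpha)$ with $(T',\gamma)$ if necessary, we may assume that $\alpha$ precedes $\gamma$ in $\mathbf x$.

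Choose $\mathbf y$ with $R(\mathbf y)\subseteq\{T,T'\}$, including $T$ exactly if $\alpha$ precedes $\delta$ in $\mathbf x$, and including $T'$ exactly if $\delta$ precedes $\gamma$ in $\mathbf x$. By Lemma 2.1.1(a), in $\mathbf y$ the root $\gamma$ precedes $\delta$, and $\delta$ precedes $\alpha$. But $\alpha$ still precedes $\gamma$, because neither $T$ nor $T'$ contains both. This is a contradiction. ∎

## 3. From freely braided to fully commutative elements

### 3.1 Narrow subwords

**Definition 3.1.1.** A subword $a\mathbf va$, where $a\in I$, is *narrow* if $\mathbf v$ contains no $a$ and at most one occurrence of a neighbour of $a$.

The next lemma is one direction of the familiar criterion of Fan [3] and Stembridge [9, §2].

**Lemma 3.1.2.** *A word with no narrow subword is a reduced expression for a fully commutative element.*

*Proof.* A short move never takes an $a$ past another $a$ or past a neighbour of $a$. So two occurrences of $a$ bound a narrow subword after the move if and only if they did so before. Therefore no word commutation equivalent to the given one contains a subword $aa$ or a braid. The word property now gives both assertions. ∎

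A *braid sequence* in a word is a family of nonoverlapping braids. A braid sequence in a reduced expression for $w$ is *maximal* if no reduced expression for $w$ has a braid sequence with more terms. Every $w$ has a reduced expression with a maximal braid sequence, which may be empty.

**Lemma 3.1.3.** *Let $w$ be freely braided, and let $\mathbf x$ be a reduced expression for $w$ with a maximal braid sequence $\mathbf b_1,\dots,\mathbf b_p$. Then every narrow subword of $\mathbf x$ is one of the $\mathbf b_l$.*

*Proof.* Let $a\mathbf va$ be narrow. If $\mathbf v$ contained no neighbour of $a$, the two $a$'s would cancel. So $\mathbf v=\mathbf v_1c\,\mathbf v_2$, where $c$ is a neighbour of $a$ and the letters of $\mathbf v_1,\mathbf v_2$ commute with $a$. Short moves give
$$a\,\mathbf v_1\,c\,\mathbf v_2\,a\ \longrightarrow\ \mathbf v_1\,aca\,\mathbf v_2. \tag{1}$$
By Lemma 1.2.1, the three displayed letters $a,c,a$ of $\mathbf x$ carry a contractible triple $T$. Each $\mathbf b_l$ also carries a contractible triple.

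Suppose that $a\mathbf va$ is none of the $\mathbf b_l$. Then $T$ differs from all their triples, and so is disjoint from them, because $w$ is freely braided. Hence each $\mathbf b_l$ lies inside $\mathbf v_1$, inside $\mathbf v_2$, or outside $a\mathbf va$, and is left intact by (1). The new reduced expression has $p+1$ nonoverlapping braids, contrary to maximality. ∎

### 3.2 The finiteness theorem

**Proposition 3.2.1.** *In the situation of Lemma 3.1.3, let $\mathbf y$ be obtained from $\mathbf x$ by deleting the last letter of every $\mathbf b_l$. Then $\mathbf y$ is a reduced expression for a fully commutative element.*

*Proof.* Each braid $\mathbf b_l=iji$ leaves a pair $ij$ in $\mathbf y$. We may *restore* this pair by inserting a new $i$ on its right or a new $j$ on its left. Since $iji$ and $jij$ represent the same element, every way of restoring all $p$ pairs gives a reduced expression for $w$ with a maximal braid sequence.

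By Lemma 3.1.2, it is enough to show that $\mathbf y$ has no narrow subword. Suppose that $a\mathbf va$ is one. Restore each pair $ij$ as follows.

- If the pair lies inside $\mathbf v$, then neither of its letters is $a$, and at least one is not a neighbour of $a$. Insert a new copy of such a letter.
- Otherwise, either its $i$ is at or before the first $a$, or its $j$ is at or after the second $a$. Insert on the left in the former case and on the right in the latter, so that the new letter falls outside $a\mathbf va$.

No $a$ and no neighbour of $a$ has been inserted between the two given $a$'s, so they still bound a narrow subword. By Lemma 3.1.3, this subword is one of the restored braids. But each restored braid has a new letter at one of its ends, whereas both $a$'s were already in $\mathbf y$. This is a contradiction. ∎

**Theorem 3.2.2** ([7, Theorem 3.3.3]). *In a simply laced Coxeter group, the set of freely braided elements is finite if and only if the set of fully commutative elements is finite.*

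*Proof.* If $w$ has a contractible triple, then one of its reduced expressions contains a braid $iji$, by Lemma 1.2.1(b). The long move changes the number of $i$'s, and so changes the commutation class. Hence a fully commutative element has no contractible triples, and is freely braided. This proves "only if".

Now suppose that there are finitely many fully commutative elements, and let $L$ be their greatest length. The generators are among them, so $I$ is finite. Let $w$ be freely braided, and take $p$ as in Lemma 3.1.3. Then $3p\le\ell(w)$, and Proposition 3.2.1 gives
$$L\ \ge\ \ell(w)-p\ \ge\ \tfrac23\,\ell(w).$$
Only finitely many elements have length at most $3L/2$. ∎

The groups in question are known from the work of Fan [3], Graham [4] and Stembridge [9, Theorem 4.1]. They are the groups of finite rank in which every component of the Coxeter graph has type $A_n$, $D_n$ or $E_n$, with $n>8$ allowed in type $E$.

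### 3.3 The size of a maximal braid sequence

The proofs of both theorems are now complete. As a by-product, Lemma 3.1.3 also gives the converse of Theorem 2.2.1, first proved in [6, Corollary 4.2.4].

**Proposition 3.3.1.** *In the situation of Lemma 3.1.3, we have $p=N(w)$, and $w$ has exactly $2^p$ commutation classes.*

*Proof.* Applying long moves to subsets of the $\mathbf b_l$ gives a set $X$ of $2^p$ reduced expressions. They lie in distinct commutation classes, by Lemma 2.1.1(b), and each has a maximal braid sequence carrying the same $p$ triples.

Let $\mathbf z$ be commutation equivalent to some $\mathbf y\in X$, and let $aca$ be a braid in $\mathbf z$. As in the proof of Lemma 3.1.2, these two $a$'s bound a narrow subword of $\mathbf y$, which contains the same $c$. By Lemma 3.1.3 this subword is one of the $p$ braids. Applying the long move in both $\mathbf y$ and $\mathbf z$ reverses the same triple, so the results are again commutation equivalent, by Lemma 2.1.1(b).

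The union of our $2^p$ classes is therefore closed under all braid moves, and so contains every reduced expression for $w$. We have also shown that every braid in such an expression carries one of the $p$ given triples. By Lemma 1.2.1(b), $N(w)=p$. ∎

Thus $w$ has $2^{N(w)}$ commutation classes precisely when it is freely braided, which is [7, Corollary 2.2.2]. The equality $p=N(w)$ also identifies Proposition 3.2.1 with [7, Corollary 3.3.2].
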